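\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ang}[2]{\langle #1,#2\rangle}

\title{Uniform large population limit for a multilayer \emph{SIR} model with households and workplaces of unbounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

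\begin{document}
\maketitle

\begin{abstract}
We consider the \emph{SIR} epidemic with global, household and workplace contacts. Kubasch proved a measure-valued law of large numbers for this model when structure sizes are bounded and infectious periods have a density. We remove both restrictions. If a positive fraction of the population is initially infected, the limit theorem holds for all size distributions of finite mean and all infectious period distributions. It holds uniformly on $[0,\infty)$ as soon as the mean remaining infectious period at time zero converges. For infectious periods of finite variance and uniformly chosen initial cases, the error over the whole epidemic in a population of size $K$ is of exact order $K^{-1/2}$, with no further condition on the sizes. The same rate holds for general initial conditions when sizes have finite variance. If the initial fraction of infected vanishes, the limit theorem may fail, and we give a necessary and sufficient condition for its validity.
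\end{abstract}

\section{Introduction}

Much of the transmission of an infectious disease takes place in small groups whose members meet repeatedly. The household-workplace model \cite{BN,PFF09} accounts for this by partitioning the population twice, independently, and adding contacts between arbitrary individuals. Its growth rate is studied in \cite{PFF11}. The probability and the size of a major outbreak are obtained in \cite{BBN}, for structures of constant size which may overlap.

The time course of the epidemic is harder to describe, because each infected individual acts in two structures at once. Kubasch \cite[Theorem 3.2]{Kub} proved that the empirical distributions of household and workplace states converge to the unique solution of a measure-valued equation. That theorem assumes bounded structure sizes, an absolutely continuous infectious period, and some regularity of the initial condition. It concerns bounded time intervals and gives no rate. Unbounded sizes, additional layers and quantitative estimates are all mentioned in \cite{Kub} as directions for further work.

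\smallskip

Weak moment assumptions are available for related models. On the configuration graph, Janson, Luczak and Windridge \cite{JLW} obtain a law of large numbers for the Markovian epidemic with uniformly integrable degrees; see also \cite{CR}. On locally convergent graphs, the proportions of susceptible, infected and recovered individuals converge when each vertex is initially infected independently with a fixed probability. This is due to Alimohammadi, Borgs, van der Hofstad and Saberi \cite{ABHS}, and was extended to dynamic graphs in \cite{MHZ}. These results allow for cliques of unbounded size. They do not cover initial cases which are clustered within structures, and we are not aware of an optimal error bound for the household-workplace model, even with bounded sizes.

\smallskip

In this paper, we determine exactly when the theorem of \cite{Kub} extends to unbounded sizes. It always does when infected individuals are present in the limit, and the convergence is then uniform over the whole epidemic under a natural condition at time zero. Otherwise, the answer depends on a series built from the growth rates of truncated models. For instance, the theorem holds if households are bounded and the proportion of workplaces of size $n$ is of order $n^{-3}$, and it fails if both layers have this tail. We further show that the error is of exact order $K^{-1/2}$, uniformly in time. For uniformly chosen initial cases, this remains true when sizes have infinite variance, although single structures may then have far more than $\sqrt K$ members.

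We work with cumulated infectious pressures rather than with measures. In the limit they solve a fixed point equation of message passing type \cite{KN,WBS}, which is closely related to the backward branching processes of \cite{BR}. This equation is monotone and concave, which yields strict super- and subsolutions in the manner of Krasnosel'skii \cite{Kra}. We then use one Sellke construction \cite{Sel} per layer to show that the random pressures cannot cross these barriers. The joint law of the layers never has to be described.

\bigskip

Section \ref{sec:model} presents the model and Section \ref{sec:results} states the results. They are proved in Section \ref{sec:proofs}, except for one estimate on large structures which is given in Appendix \ref{apx}.

We write $\ang{\mu}{f}=\int f\,d\mu$, and $\|\cdot\|_2$ for the $L^2(\P)$ norm. The letters $c,C$ denote positive constants which may change from line to line and never depend on the population size $K$. We use the conventions $0/0=0$ and $\e^{-\infty}=0$.

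\section{Presentation of the model}
\label{sec:model}

\subsection{General presentation of the model}

A population of $K$ individuals is partitioned into \emph{structures}, once for each layer $X$ in a finite set $\X\ni H$. The main example is $\X=\{H,W\}$, for households and workplaces. Within a structure of layer $X$, each infected member contacts each other member at rate $\lambda_X>0$. In addition, each infected individual contacts each individual of the population at rate $\beta/K$, where $\beta>0$. A susceptible who is contacted becomes infectious for an independent period $\sigma$, and is immune afterwards. The law $\nu$ of $\sigma$ is an arbitrary probability measure on $(0,\infty)$, and $\bar\nu(u)=\P(\sigma>u)$.

The places occupied by the susceptibles in the different layers are matched uniformly at random. As in \cite{Kub}, this matching is revealed as infections occur, which leads to the following Markov process.

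\subsection{The epidemic at the level of structures}

The type of a structure is an element $x=(n,s,\tau)$ of
\[
E=\bigsqcup_{n\ge1,\ 0\le s\le n}\{(n,s)\}\times\R^{n-s}.
\]
Here $\bfn(x)=n$ is its size and $\bfs(x)=s$ its number of susceptibles. The vector $\tau$ lists the remaining infectious periods of the other members, so that $\bfi(x)=\#\{j:\tau_j>0\}$ members are infectious. An infection with period $\sigma$ turns $x$ into $\mathfrak j(x,\sigma)=(n,s-1,(\tau,\sigma))$.

Let $x^X_k(t)$ be the type of the $k$-th structure of layer $X$, with $s^X_k(t)$ susceptible and $i^X_k(t)$ infectious members. Let $S(t)$ and $I(t)$ be the corresponding totals in the population. All remaining periods decrease at unit speed. For each choice $(k_X)_{X\in\X}$ of one structure per layer, an infection occurs at rate
\begin{equation}
\label{eq:rate}
\Big(\beta\frac{I(t)}{K}+\sum_{X\in\X}\lambda_X\, i^X_{k_X}(t)\Big)\,S(t)\prod_{X\in\X}\frac{s^X_{k_X}(t)}{S(t)}.
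\end{equation}
A single period $\sigma$ of law $\nu$ is then drawn, and $\mathfrak j(\cdot,\sigma)$ is applied to each of these structures. For $\X=\{H,W\}$ this is the process of \cite{Kub}. We study $\zeta^K=(\zeta^{X|K})_{X\in\X}$, where
\[
\zeta^{X|K}_t=\frac1K\sum_k\delta_{x^X_k(t)}.
\]
We divide by $K$ rather than by the number of structures, so our measures differ from those of \cite{Kub} by the mean structure size.

Let $\mathfrak M$ be the set of families $\mu=(\mu^X)_{X\in\X}$ of measures on $E$ such that $\ang{\mu^X}{\bfn}=1$, and such that $\ang{\mu^X}{\sum_jf(\tau_j)}$ does not depend on $X$ for any bounded measurable $f$. The last condition says that all layers describe the same population. In particular, we may write $\ang{\mu}{\bfs}$ and $\ang{\mu}{\bfi}$ without naming the layer. Weak convergence in $\mathfrak M$ is metrized by
\[
\mathrm d(\mu,\tilde\mu)=\max_{X\in\X}\ \sup_f\,|\ang{\mu^X-\tilde\mu^X}{\bfn f}|,
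\]
where $f$ ranges over functions bounded by $1$ and $1$-Lipschitz in $\tau$ for the supremum norm.

The population starts from a deterministic configuration with empirical measure $\mu^K\in\mathfrak M$. We sometimes add an \emph{$\eps$-seeding}: at time $0$, each susceptible is infected independently with probability $1-\e^{-\eps}$. These individuals receive independent periods of law $\nu$, and their structures are drawn successively with the probabilities appearing in the product in \eqref{eq:rate}. Unless stated otherwise $\eps=0$, so that $\zeta^K_0=\mu^K$.

\section{Main results}
\label{sec:results}

\begin{hyp}
\label{hyp}
The sequence $\mu^K$ converges weakly to some $\mu\in\mathfrak M$, and $s_0=\ang{\mu}{\bfs}>0$.
\end{hyp}

When sizes are drawn independently from distributions $\pi^X$, as in \cite{Kub}, the only constraint that this puts on $\pi^X$ is a finite mean. Random initial conditions which converge in probability are handled by conditioning. For $t\in[0,\infty]$, let
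\[
A(t)=\Big\langle\mu^H,\sum_j\tau_j^+\wedge t\Big\rangle
\]
be the time spent infectious during $[0,t]$ by the initial cases, per inhabitant. Define $A^K$ and $s_0^K$ in the same way from $\mu^K$.

\subsection{Large population approximation}

Let $f$ be a bounded $C^1$ function on $\R_+\times E$, with bounded derivatives, which vanishes when $\bfn$ is large. Write $f_t=f(t,\cdot)$, $\mathcal Af_t=\partial_tf_t-\sum_j\partial_{\tau_j}f_t$ and $f^{\mathcal I}_t(x)=\ang{\nu}{f_t(\mathfrak j(x,\cdot))}$. The limit equation of \cite{Kub} reads
\begin{equation}
\label{eq:limit}
\begin{gathered}
\ang{\eta^X_T}{f_T}=\ang{\eta^X_0}{f_0}+\int_0^T\big\langle\eta^X_t,\ \mathcal Af_t+(\lambda_X\bfi+\Lambda_X(t))\,\bfs\,(f^{\mathcal I}_t-f_t)\big\rangle\,dt,\\
\text{where}\quad\Lambda_X(t)=\beta\ang{\eta^H_t}{\bfi}+\sum_{Y\in\X\setminus\{X\}}\lambda_Y\frac{\ang{\eta^Y_t}{\bfs\bfi}}{\ang{\eta^Y_t}{\bfs}}.
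\end{gathered}
\end{equation}
A \emph{solution} is a measurable family of finite measures $(\eta^X_t)$ for which each $\Lambda_X$ is locally integrable and \eqref{eq:limit} holds for all $X$, $T$ and $f$.

To treat the case $\ang{\mu}{\bfi}=0$, we need the growth rates of truncated models. Let $N_X$ be the number of susceptibles in the structure of a typical susceptible, that is $\P(N_X=m)=m\,\mu^X(\bfs=m)/s_0$. Take an isolated structure of layer $X$ with $m$ susceptibles and infect one of them at time $0$. Let $\phi^X_m(r)$ be the expected sum of $\e^{-rT}$ over the infection times $T$ of the other $m-1$ members. For integers $M\ge2$, set
\[
L^M_X(r)=\E\big[\phi^X_{N_X\wedge M}(r)\big],\qquad L_G(r)=\beta s_0\int_0^\infty\e^{-ru}\bar\nu(u)\,du,
\]
\[
\rho_M(r)=L_G(r)+\sum_{X\in\X}\frac{L^M_X(r)}{1+L^M_X(r)},\qquad r_M=\inf\{r\ge1:\rho_M(r)\le1\}.
\]
The equation $\rho_M(r)=1$ is the Euler--Lotka equation of the model in which $N_X$ is capped at $M$; compare with \cite{PFF11}. The sequence $(r_M)$ is finite and nondecreasing. The relevant condition is
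\begin{equation}
\label{eq:series}
\sum_{M\ge2}\frac1{M\,r_M}=\infty.
\end{equation}

\begin{theorem}
\label{thm:lln}
Suppose that Assumption \ref{hyp} holds.
\begin{enumerate}[label=(\roman*)]
\item If $\ang{\mu}{\bfi}>0$, then \eqref{eq:limit} has a unique solution $\eta$ with $\eta_0=\mu$, and for every $T<\infty$,
\begin{equation}
\label{eq:cv}
\sup_{0\le t\le T}\mathrm d(\zeta^K_t,\eta_t)\xrightarrow[K\to\infty]{}0\quad\text{in probability}.
\end{equation}
If moreover $A^K(\infty)\to A(\infty)$ in $[0,\infty]$, the supremum may be taken over all $t\ge0$.
\item If $\ang{\mu}{\bfi}=0$ and \eqref{eq:series} holds, then the only solution with $\eta_0=\mu$ is the one without infections, and \eqref{eq:cv} holds for every $T<\infty$.
\item If $\ang{\mu}{\bfi}=0$ and \eqref{eq:series} fails, then the solutions with $\eta_0=\mu$ form a family $(\eta^{(u)})_{u\in[0,\infty]}$, where $\ang{\eta^{(u)}_t}{\bfs}<s_0$ if and only if $t>u$. Both $\eta^{(0)}$ and $\eta^{(\infty)}$ are limits, in the sense of \eqref{eq:cv}, of epidemics whose initial conditions converge in probability to $\mu$.
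\end{enumerate}
\end{theorem}

The condition on $A^K(\infty)$ holds in probability when the initial cases have independent periods of law $\nu$, and then (i) includes the convergence of the final size. It cannot simply be dropped: one initial case with remaining period $K$ leaves $\mu$ unchanged, but contacts each individual with probability at least $1-\e^{-\beta}$.

The next result makes \eqref{eq:series} explicit. Its first part shows that Theorem \ref{thm:lln} contains the case of bounded sizes.

\begin{prop}
\label{prop:examples}
Condition \eqref{eq:series} holds if $\ang{\mu^X}{\bfn^2}<\infty$ for all $X$. Suppose next that $\X=\{H,W\}$, that everybody is susceptible under $\mu$, and let $\pi^X_n$ be the proportion of structures of size $n$ in layer $X$.
\begin{enumerate}[label=(\roman*)]
\item If $\pi^H$ has bounded support and $\pi^W_n\asymp n^{-3}(\log n)^\alpha$, then \eqref{eq:series} holds if and only if $\alpha\le0$.
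\item If $\pi^H_n\asymp\pi^W_n\asymp n^{-3}(\log n)^\alpha$, then \eqref{eq:series} holds if and only if $\alpha<-1$.
\end{enumerate}
\end{prop}

\subsection{Speed of convergence}

Since $\mu^K$ may converge arbitrarily slowly, we compare $\zeta^K$ with the solution $\eta^K$ of \eqref{eq:limit} started from $\E[\zeta^K_0]$. This solution uses the structure sizes actually present in the population.

\begin{theorem}
\label{thm:rate}
Suppose that Assumption \ref{hyp} holds, together with one of the following:
\begin{enumerate}[label=(\alph*)]
\item there is no seeding, $\ang{\mu}{\bfi}>0$, and $\sup_K\ang{\mu^{X|K}}{\bfn^2}<\infty$ for all $X$;
\item everybody is susceptible under $\mu^K$, and there is an $\eps$-seeding with fixed $\eps>0$.
\end{enumerate}
Let $J=[0,T]$ with $T<\infty$. If $\E[\sigma^2]<\infty$ and $\sup_KA^K(\infty)<\infty$, one may also take $J=\R_+$. Let $g$ be $\bfs$, $\bfi$, or the indicator that $(\bfn,\bfs,\bfi)$ takes a given value. Then for all $X$ and all large $K$,
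\[
\E\Big[\sup_{t\in J}\big|\ang{\zeta^{X|K}_t-\eta^{X|K}_t}{g}\big|\Big]\le\frac C{\sqrt K}.
\]
This order is optimal: for every $t>0$, $\ \liminf_K\sqrt K\,\E|\ang{\zeta^K_t-\eta^K_t}{\bfs}|>0$.
\end{theorem}

Case (b) puts no condition on the sizes beyond Assumption \ref{hyp}. For bounded sizes and exponential $\nu$, it shows that the dynamical system of \cite[Theorem 3.4]{Kub}, written with the observed size distributions, is accurate to order $K^{-1/2}$ on the whole half-line.

\section{Proofs}
\label{sec:proofs}

We first reduce \eqref{eq:limit} to a fixed point equation and construct barriers for it. We then show that the stochastic model stays between these barriers, and deduce both theorems. Throughout, $J$ is either $[0,T]$ or $\R_+$, and $\Y=\X\cup\{G\}$, where $G$ stands for the global level. Assumption \ref{hyp} makes the size-biased laws $\bfn\mu^{X|K}$ tight, so that
\begin{equation}
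\label{eq:tight}
\kappa_L:=\sup_{K,X}\ang{\mu^{X|K}}{\bfn\ind{\bfn>L}}\xrightarrow[L\to\infty]{}0,\qquad v_K:=\frac1K\sum_{X}\ang{\mu^{X|K}}{\bfn^2}\xrightarrow[K\to\infty]{}0.
\end{equation}
The second limit follows from the first, since $v_K\le|\X|(L/K+\kappa_L)$.

\subsection{A fixed point equation for the infectious pressures}

\subsubsection{One structure under an external pressure}

A \emph{pressure} is a function $b:[-\infty,\infty)\to\R_+$ which vanishes at negative times and is continuous and nondecreasing on $\R_+$. We allow $b(0)>0$.

Consider a structure of layer $X$ with initial type $x$, whose susceptibles are numbered $1,\dots,s$. We give it the following independent \emph{marks}. Each susceptible $v$ has a threshold $\xi_v$ of law $\mathrm{Exp}(1)$ and a period $\sigma_v$ of law $\nu$. For each other member $u$, there is a delay $e_{uv}$ of law $\mathrm{Exp}(\lambda_X)$. The arrow $u\to v$ has length $e_{uv}$ if this is smaller than the period of $u$, and infinite length otherwise. For a member which is not susceptible, the period is the corresponding entry of $\tau$.

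Let $D(u,v)$ be the length of a shortest path from $u$ to $v$, and let $D_0(v)$ be its minimum over non-susceptible $u$. Given a pressure $b$, set
\[
\theta_v[b]=\inf\{t\ge0:b(t)\ge\xi_v\},\qquad C_v[b]=D_0(v)\wedge\min_{u\le s,\,u\ne v}\big(\theta_u[b]+D(u,v)\big).
\]
Member $v$ is infected at time $T_v[b]=\theta_v[b]\wedge C_v[b]$. This defines a type $x[b](t)$ at each time, infections at time $0$ being ordered by their thresholds. By lack of memory, $x[b]$ is the Markov process in which each susceptible is infected with hazard $db(t)+\lambda_X\bfi\,dt$ on $(0,\infty)$, after a $b(0)$-seeding.

A shortest path to $v$ uses no arrow leaving $v$. Hence $C_v[b]$ is independent of $(\xi_v,\sigma_v)$. Integrating out the other thresholds gives
\begin{equation}
\label{eq:Q}
Q_x[b](t):=\P(C_1[b]>t)=\E\Big[\ind{D_0(1)>t}\exp\Big(-\sum_{u=2}^sb(t-D(u,1))\Big)\Big].
\end{equation}
For $t\ge0$ and $X\in\X$, define
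\begin{align*}
\Phi_X[b](t)&=-\log\Big(\frac1{s_0}\int_E\bfs(x)\,Q_x[b](t)\,\mu^X(dx)\Big),\\
\Phi_G[b](t)&=\beta A(t)+\beta s_0\,\E\big[\sigma_1\wedge(t-\theta_1[b])^+\big]=\beta A(t)+\beta s_0\int_0^t\big(1-\e^{-b(t-u)}\big)\bar\nu(u)\,du.
\end{align*}
For a vector of pressures $b=(b_Y)_{Y\in\Y}$, let
\[
\Gamma_G[b]=\sum_{Y\in\Y}\Phi_Y[b_Y],\qquad\Gamma_X[b]=\sum_{Y\in\Y\setminus\{X\}}\Phi_Y[b_Y]\quad(X\in\X).
\]
One should think of $b_G$ as the total pressure on a susceptible, and of $b_X$ as the part which comes from outside layer $X$. Notice that $\Phi_G$ appears in every component of $\Gamma$. We write $\Phi^K$ and $\Gamma^K$ for the maps built from $\mu^K$. Inequalities between vectors are meant componentwise.

\begin{lemma}
\label{lem:Gamma}
\begin{enumerate}[label=(\roman*)]
\item $\Gamma[b](0)=0$. For each $Y$, $\Phi_Y[b_Y](t)$ is a nondecreasing function of the restriction of $b_Y$ to $[0,t]$, and is continuous under pointwise convergence.
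\item The functions $\Phi_Y[b_Y]$ are pressures, and are equicontinuous as $b$ varies. For $X\in\X$, the maps $\Phi_X$, and $\Phi^K_X$ for large $K$, are bounded by a constant. Further, $\Phi_G[b_G](t)\le\beta\min(t,A(\infty)+\E[\sigma])$.
\item For fixed $b$, $\Gamma^K[b]\to\Gamma[b]$ locally uniformly. The convergence is uniform on $\R_+$ if $\E[\sigma]<\infty$ and $A^K(\infty)\to A(\infty)<\infty$.
\item Let $\delta>0$, and put $b^{[\delta]}(t)=(1+\delta)b(t+\delta)\ind{t\ge0}$. Then for $t\ge0$,
\[
\Gamma[(1+\delta)b](t)\le(1+\delta)\Gamma[b](t),\qquad\Gamma[b^{[\delta]}](t)\le(1+\delta)\Gamma[b](t+\delta)-\beta A(1)\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from the formulas and dominated convergence.

(ii) We can write $C_1$ as the minimum over $u\neq1$ of $T'_u$ plus the length of the arrow $u\to1$. Here $T'_u$ is the infection time of $u$ when member $1$ is removed, and $T_u'=0$ if $u$ is not susceptible. The delay $e_{u1}$ is independent of $T'_u$ and has density at most $\lambda_X$. Thus $t\mapsto Q_x[b](t)$ is nonincreasing and $\lambda_Xn$-Lipschitz. Requiring that all arrows into $1$ be infinite gives
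\[
Q_x[b](t)\ge\E[\e^{-\lambda_X\sigma}]^n\exp\Big(-\lambda_X\sum_j\tau_j^+\Big).
\]
The right-hand side is positive and continuous in $x$. The claims on $\Phi_X$ and $\Phi_X^K$ follow. The first formula for $\Phi_G$ shows that it is nondecreasing, $\beta$-Lipschitz and bounded as stated.

(iii) Two types with the same $(n,s)$ and the same marks have the same arrows, except with probability at most $\lambda_Xn^2\|\tau-\tau'\|_\infty$. So $Q_x[b](t)$ is Lipschitz in $\tau$, uniformly in $t$. Together with \eqref{eq:tight} and (ii), this gives $\Phi^K_X[b_X]\to\Phi_X[b_X]$ uniformly. For $\Phi_G$, notice that the nondecreasing functions $A^K$ converge pointwise to the continuous function $A$.

(iv) The first inequality follows from Jensen's inequality $\E[Z^{1+\delta}]\ge\E[Z]^{1+\delta}$, where $Z$ is the integrand of \eqref{eq:Q} and $x$ has law $\bfs\mu^X/s_0$, and from $1-\e^{-(1+\delta)z}\le(1+\delta)(1-\e^{-z})$. Since $\{D_0(1)>t+\delta\}\subset\{D_0(1)>t\}$, the same argument gives
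\[
\Gamma[b^{[\delta]}](t)-\beta A(t)\le(1+\delta)\big(\Gamma[b](t+\delta)-\beta A(t+\delta)\big).
\]
Finally $A$ is concave and nondecreasing. Writing $A'$ for its right derivative, we get
\[
(1+\delta)A(t+\delta)-A(t)\ge\delta\big(A(t+\delta)+A'(t+\delta)\big)\ge\delta A(1).\qedhere
\]
\end{proof}

\subsubsection{Link with the measure-valued equation}

For a vector of pressures $b$, let $\eta^X_t[b]=\int_E\P(x[b_X](t)\in\cdot\,)\,\mu^X(dx)$.

\begin{prop}
\label{prop:link}
If $b=\eps+\Gamma[b]$ on $\R_+$ for some $\eps\ge0$, then $\eta[b]$ solves \eqref{eq:limit}, and $\ang{\eta_t[b]}{\bfs}=s_0\e^{-b_G(t)}$. Conversely, every solution with $\eta_0=\mu$ equals $\eta[b]$ for a fixed point $b$ of $\Gamma$.
\end{prop}

\begin{proof}
Let $b$ be any vector of pressures, and write $\eta=\eta[b]$. The infection time of a typical susceptible in layer $X$ has survival function $\e^{-b_X-\Phi_X[b_X]}$, and is independent of its period. Hence
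\begin{equation}
\label{eq:id1}
\ang{\eta^X_t}{\bfs}=s_0\e^{-b_X(t)-\Phi_X[b_X](t)},\qquad\beta\int_0^t\ang{\eta^X_u}{\bfi}\,du=\Phi_G\big[b_X+\Phi_X[b_X]\big](t).
\end{equation}
The expected number of infections equals the expectation of its compensator. Summing over sizes by monotone convergence, we get $-d\ang{\eta^X_t}{\bfs}=\ang{\eta^X_t}{\bfs}\,db_X(t)+\lambda_X\ang{\eta^X_t}{\bfs\bfi}\,dt$ on $(0,\infty)$. Comparison with \eqref{eq:id1} yields
\begin{equation}
\label{eq:id2}
\Phi_X[b_X](t)=\lambda_X\int_0^t\frac{\ang{\eta^X_u}{\bfs\bfi}}{\ang{\eta^X_u}{\bfs}}\,du.
\end{equation}
If $b=\eps+\Gamma[b]$, then $b_X+\Phi_X[b_X]=b_G$ for all $X$. So \eqref{eq:id1} and \eqref{eq:id2} give $b_X(t)=\eps+\int_0^t\Lambda_X$, and \eqref{eq:limit} is Dynkin's formula for $x[b_X]$.

Conversely, let $\eta$ be a solution with $\eta_0=\mu$, and put $b_X(t)=\int_0^t\Lambda_X$ and $b_G=b_H+\Phi_H[b_H]$. With $\Lambda_X$ frozen, \eqref{eq:limit} is a linear equation solved by both $\eta^X$ and $\eta^X[b]$. As in \cite[Proposition 4.2]{Kub}, test it against functions supported on $\{\bfn=n\}$ and transported by the drift, so that $\mathcal Af=0$. The total variation distance $\Delta_t$ between the two solutions on $\{\bfn=n\}$ is bounded, by conservation of mass, and satisfies
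\[
\Delta_T\le2\int_0^T\big(\lambda_Xn^2+n\Lambda_X(t)\big)\Delta_t\,dt.
\]
By Gronwall's lemma, $\eta=\eta[b]$. Equations \eqref{eq:id1} and \eqref{eq:id2} now say that $b=\Gamma[b]$.
\end{proof}

\subsubsection{Existence, uniqueness and tubes}

For $\eps\ge0$, iterate the map $b\mapsto\eps+\Gamma[b]$ starting from $0$. By Lemma \ref{lem:Gamma}(i)--(ii), the iterates increase to a vector of pressures $b^\eps$ such that $b^\eps=\eps+\Gamma[b^\eps]$. It is nondecreasing in $\eps$ and in $\beta$.

We call \emph{tube of margin $\gamma>0$} for $\eps+\Gamma$ on $J$ a pair of vectors of pressures $b^-\le b^+$ such that, for some $t_0\in[0,\infty]$,
\[
\eps+\Gamma[b^+]\le b^+-\gamma\ \text{ on }J,\qquad b^-=0\ \text{ on }[0,t_0),\qquad\eps+\Gamma[b^-]\ge b^-+\gamma\ \text{ on }J\cap[t_0,\infty).
\]

\begin{prop}
\label{prop:tubes}
Let $\delta\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item If $\ang{\mu}{\bfi}>0$, then $\Gamma$ has a unique fixed point $b$. The pair $b^-=b(\cdot-\delta)/(1+\delta)$, $b^+=b^{[\delta]}$ is a tube for $\Gamma$ on $\R_+$, of margin $\beta A(1)\delta/2$.
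\item If $\eps>0$, the pair $b^\pm=(1+\delta)^{\pm1}b^\eps$ is a tube for $\eps+\Gamma$ on $\R_+$, of margin $\eps\delta/2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Here $A(1)>0$. Let $b$ be any fixed point. Apply the second inequality of Lemma \ref{lem:Gamma}(iv) to $b$, and then to $b^-$, which satisfies $(b^-)^{[\delta]}=b$. This gives the tube, with $t_0=\delta$. Next, for any vector of pressures $b^+$,
\begin{equation}
\label{eq:contact}
\text{if $\Gamma[b^+]<b^+$ on $\R_+$, then every fixed point $\tilde b$ satisfies $\tilde b<b^+$ on $\R_+$.}
\end{equation}
Indeed this holds at time $0$, and at a first time of contact we would have $\tilde b=\Gamma[\tilde b]\le\Gamma[b^+]<b^+$. Letting $\delta\to0$ gives $\tilde b\le b$, and uniqueness follows by symmetry.

(ii) Apply the first inequality of Lemma \ref{lem:Gamma}(iv) to $b^\eps$ and to $b^-$, and take $t_0=0$.
\end{proof}

\subsection{Comparison of the epidemic with a tube}

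Consider the epidemic with an $\eps$-seeding, where $\eps\ge0$. Define the continuous processes
\[
h^K_G(t)=\frac\beta K\int_0^tI(u)\,du,\qquad h^K_X(t)=\lambda_X\int_0^t\frac{\sum_ks^X_k(u)\,i^X_k(u)}{S(u)}\,du,
\]
and the random pressures $b^K_G=\eps+\sum_{Y\in\Y}h^K_Y$ and $b^K_X=b^K_G-h^K_X$. Let $N=Ks^K_0$.

\begin{lemma}
\label{lem:sellke}
On an extension of the probability space, the following hold.
\begin{enumerate}[label=(\roman*)]
\item For each $X\in\X$, the structures of layer $X$ carry independent marks such that $x^X_k(t)=x_k[b^K_X](t)$ for all $k$ and $t$, where $x_k$ is the type before seeding.
\item There are $N$ independent pairs $(\xi_v,\sigma_v)$ of law $\mathrm{Exp}(1)\otimes\nu$ such that infections occur at the times $\theta_v[b^K_G]$, with periods $\sigma_v$.
\end{enumerate}
No independence is claimed between these $|\X|+1$ families.
\end{lemma}

\begin{proof}
Fix $X$, draw its marks, and build an epidemic forward in time. A susceptible $v$ is infected when an arrow reaches it, or when $b^K_X$ reaches $\xi_v$. In the first case, and at time $0$, draw its other structures independently with probabilities $s^Y_{k}/S$. In the second case, draw $(k_Y)_{Y\in\X\setminus\{X\}}$ with probability proportional to
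\[
\Big(\beta\frac IK+\sum_{Y\in\X\setminus\{X\}}\lambda_Y\,i^Y_{k_Y}\Big)\prod_{Y\in\X\setminus\{X\}}\frac{s^Y_{k_Y}}S.
\]
These weights sum to the derivative of $b^K_X$. Use the period $\sigma_v$ in all layers. By lack of memory of the thresholds and delays, the resulting process has the rates \eqref{eq:rate}, and (i) holds for $X$ by construction.

For (ii), notice that the rates \eqref{eq:rate} sum to $S$ times the derivative of $b^K_G$. Trigger an infection with period $\sigma_v$ when $b^K_G$ reaches $\xi_v$, and draw its structures proportionally to \eqref{eq:rate}, or as in the seeding at time $0$.

Each construction gives a joint law for the epidemic and one family of marks. It remains to draw these families independently, conditionally on the epidemic.
\end{proof}

Let $b^-\le b^+$ be deterministic vectors of pressures. Let $\Err$ be the largest of the following quantities, over both signs and all $X\in\X$:
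\begin{align*}
\Err_0&=\sup_{y\ge0}\Big|\frac1N\#\{v:\xi_v>y\}-\e^{-y}\Big|,\\
\Err^\pm_G&=\sup_{t\in J}\Big|\beta A^K(t)+\frac\beta K\sum_v\sigma_v\wedge(t-\theta_v[b^\pm_G])^+-\Phi^K_G[b^\pm_G](t)\Big|,\\
\Err^\pm_X&=\sup_{t\in J}\ \sup_{b^-_X(t)\le y\le b^+_X(t)}\Big|\frac1N\#\{v:C_v[b^\pm_X]>t,\ \xi_v>y\}-\e^{-y-\Phi^K_X[b^\pm_X](t)}\Big|.
\end{align*}
The first two use the pairs of Lemma \ref{lem:sellke}(ii), and the third uses the marks of layer $X$. Each is the supremum of a centred sum of independent terms, because the pressures involved are deterministic.

\begin{prop}
\label{prop:comparison}
Let $(b^-,b^+)$ be a tube of margin $\gamma$ for $\eps+\Gamma^K$ on $J$, with $b^+\le B$ on $J$. On the event $\{(2|\X|+1)\e^{2B}\Err<\gamma\}$, we have $b^-\le b^K\le b^+$ on $J$.
\end{prop}

\begin{proof}
The inequalities hold at time $0$, because $\Gamma^K$ vanishes there. Suppose that they hold on $[0,t]$, with $t\in J$. Let $X\in\X$ and $y=b^K_X(t)$. Lemma \ref{lem:sellke} gives two expressions for the number of susceptibles:
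\[
S(t)=\#\{v:\xi_v>y+h^K_X(t)\}\quad\text{by (ii)},\qquad S(t)=\#\{v:C_v[b^K_X]>t,\ \xi_v>y\}\quad\text{by (i)}.
\]
The second count is a nonincreasing function of the restriction of the pressure to $[0,t]$. Therefore
\[
\e^{-y-\Phi^K_X[b^+_X](t)}-2\Err\le\e^{-y-h^K_X(t)}\le\e^{-y-\Phi^K_X[b^-_X](t)}+2\Err.
\]
All three exponents lie in $[-2B,0]$, since $\Phi^K_X[b_X^+]\le\Gamma^K_G[b^+]\le B$. Hence
\[
\Phi^K_X[b^-_X](t)-2\e^{2B}\Err\le h^K_X(t)\le\Phi^K_X[b^+_X](t)+2\e^{2B}\Err.
\]
Similarly, $h^K_G(t)=\beta A^K(t)+\frac\beta K\sum_v\sigma_v\wedge(t-\theta_v[b^K_G])^+$ lies between $\Phi^K_G[b^-_G](t)-\Err$ and $\Phi^K_G[b^+_G](t)+\Err$. Summing these bounds, we get $b^K(t)<b^+(t)$, and also $b^K(t)>b^-(t)$ if $t\ge t_0$. Before $t_0$ the lower bound is trivial. By continuity, $b^K$ has no first exit time from the tube in $J$.
\end{proof}

We control $\Err$ with a standard maximal inequality.

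\begin{lemma}
\label{lem:maximal}
Let $\chi_1,\dots,\chi_m$ be independent random finite measures on $[-\infty,\infty]^2$, with square integrable total masses $|\chi_k|$. For a universal constant $C$,
\[
\E\Big[\sup_R\Big|\sum_k\big(\chi_k(R)-\E[\chi_k(R)]\big)\Big|^2\Big]\le C\sum_k\E\big[|\chi_k|^2\big],
\]
where $R$ ranges over products of two intervals. In particular, this applies to sums of independent nondecreasing processes started from $0$.
\end{lemma}

\begin{proof}
By symmetrization, it suffices to bound $\sup_R|\sum_k\epsilon_k\chi_k(R)|$ in $L^2$, for deterministic $\chi_k$ and independent signs $\epsilon_k$. Draw independent points $z_k$ of law $\chi_k/|\chi_k|$. By Jensen's inequality we may replace $\chi_k$ by $|\chi_k|\delta_{z_k}$. Given the points, the process indexed by $R$ is sub-Gaussian for the metric of $L^2(\sum_k|\chi_k|^2\delta_{z_k})$. Rectangles form a Vapnik--Chervonenkis class, so their $L^2$ covering numbers are polynomial, uniformly over probability measures \cite[Theorem 2.6.4]{VW}. Dudley's entropy bound \cite[Section 2.2]{VW} concludes the proof.
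\end{proof}

For $\Err^\pm_X$, we take $\chi_k=\sum_v\delta_{(C_v,\xi_v)}$, where $v$ runs over the susceptibles of structure $k$. The terms of $\Err^\pm_G$ are nondecreasing in $t$ and bounded by $\sigma_v\wedge\sup J$. Since $v_K\ge1/K$, we get for large $K$, uniformly in $b^\pm$,
\begin{equation}
\label{eq:err}
\E[\Err^2]\le Cv_K\qquad\text{if $J$ is bounded or $\E[\sigma^2]<\infty$.}
\end{equation}
If $J=\R_+$ and only $\E[\sigma]<\infty$, truncating the periods at level $L$ gives $\E[\Err^\pm_G]\le CL/\sqrt K+2\beta\,\E[(\sigma-L)^+]$. So $\Err\to0$ in probability in this case as well.

\subsection{Proof of Theorem \ref{thm:lln}}

\subsubsection{From pressures to measures}

\begin{lemma}
\label{lem:measures}
Consider epidemics with $\eps_K$-seedings, $\eps_K\ge0$. Suppose that $\e^{-b^K}\to\e^{-b}$ uniformly on $J$, in probability, where $b$ is a deterministic vector of pressures with $b(0)=0$. Then $\sup_{t\in J}\mathrm d(\zeta^K_t,\eta_t[b])\to0$ in probability.
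\end{lemma}

\begin{proof}
Freezing the pressures after time $T$, we may assume that $J=\R_+$. Fix $X$. Let $\omega_k$ consist of the type before seeding and the marks of structure $k$, and let $P^K=K^{-1}\sum_k\bfn(x_k)\delta_{\omega_k}$. Let $P$ be the law of a type drawn from $\bfn\mu^X$ together with its marks. For bounded continuous $f$, the variable $\ang{P^K}{f}$ has variance at most $\|f\|_\infty^2v_K$, and its mean tends to $\ang Pf$. Passing to subsequences, we may assume that almost surely $P^K\to P$ weakly and $\e^{-b^K}\to\e^{-b}$ uniformly.

Fix such a realization. By Skorokhod's theorem, there are variables $\omega^K$ of law $P^K$ which converge almost surely to a variable $\omega$ of law $P$. Almost surely, $\omega$ has the following properties: no threshold equals $b_X(\infty)$ or a value taken by $b_X$ on a whole interval; no delay equals the period with which it is compared; and the finite times $T_v=T_v[b_X](\omega)$ are distinct. It follows that $T_v[b^K_X](\omega^K)\to T_v$, with eventual equality when $T_v=\infty$.

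Let $h>0$. For large $K$, the types built from $(\omega^K,b^K_X)$ and from $(\omega,b_X)$ thus have the same $(n,s)$, and vectors $\tau$ within distance $h$, at all times farther than $h$ from every $T_v$. The contribution of layer $X$ to $\limsup_K\sup_t\mathrm d(\zeta^K_t,\eta_t[b])$ is therefore at most
\[
h+2\sup_{t\ge0}P\big(\exists v:|T_v-t|\le h\big).
\]
The laws of the $T_v$ have no atoms in $\R_+$, so this tends to $0$ with $h$.
\end{proof}

\subsubsection{Fixed points in the absence of initial cases}

Suppose that $\ang{\mu}{\bfi}=0$. Then $A=0$ and $D_0=\infty$, so $\Gamma[0]=0$ and $\Gamma$ commutes with time delays. As $\eps\downarrow0$, $b^\eps$ decreases locally uniformly to a fixed point $b^*$ of $\Gamma$.

For branching processes, the existence of a nontrivial fixed point of this kind is a classical characterization of explosion \cite{Grey,Kom}. We add up the times needed to cross doubly exponential scales, an idea familiar from that setting \cite{ADGO}.

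\begin{prop}
\label{prop:criterion}
If \eqref{eq:series} holds, then $0$ is the only fixed point of $\Gamma$. Otherwise $b^*_G>0$ on $(0,\infty)$, and the fixed points are exactly the $b^*(\cdot-u)$, $u\in[0,\infty]$.
\end{prop}

\begin{proof}
By exchangeability, $\phi^X_m(r)=\E[\sum_{u=2}^m\e^{-rD(u,1)}]$ in a structure with $m$ susceptibles. For $r\ge1$ and $M\ge2$, we have
\begin{equation}
\label{eq:easy}
L_G(r)\ge L_G(r)-L_G(2r)\ge\frac cr,\qquad\phi^X_M(r)\ge\frac{cM}r.
\end{equation}
The first bound follows by the change of variables $z=ru$, and the second by keeping only direct arrows. Let $M_k=2^{4^k}$, so that $M_{k+1}=M_k^4$. As $r_M$ is nondecreasing, \eqref{eq:series} is equivalent to $\sum_k(\log M_k)/r_{M_k}=\infty$. Constants below do not depend on $M$.

\smallskip
\textbf{Step 1.} Suppose that $b$ is a nonzero fixed point. We show that \eqref{eq:series} fails. Let $p_Y=1-\e^{-\Phi_Y[b_Y]}$ and $p=\sum_{Y\in\Y}p_Y$. Choose $T$ with $p(T)>0$, and let $t(y)\le T$ be the first time at which $p$ reaches a small level $y$.

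Take a large $M$ with $r_M\le(\log M)^2$, and put $r=2r_M$ and $L_X=L^M_X(r)$. By \eqref{eq:easy}, $\rho_M(r)\le1-c/r$. Hence $L_X\le Cr$, and $\P(N_X\ge M)\le L_X/\phi^X_M(r)\le Cr^2/M$. Set
\[
t_1=t(M^{-2}),\qquad a_Y=\sup_{t\ge t_1}\e^{-r(t-t_1)}p_Y(t),\qquad a=\sum_{Y\in\Y}a_Y.
\]
For every real $t$,
\[
1-\e^{-b_X(t)}\le p(t)-p_X(t)\le M^{-2}+(a-a_X)\e^{r(t-t_1)}.
\]
A union bound in \eqref{eq:Q} on the event $\{N_X\le M\}$ thus gives $a_X\le\P(N_X>M)+M^{-1}+L_X(a-a_X)$, and so
\[
a_X\le\frac{Cr^2}M+\frac{L_X}{1+L_X}\,a.
\]
In the same way $a_G\le\beta TM^{-2}+L_G(r)a$. Summing, we obtain $(1-\rho_M(r))a\le Cr^2/M$, hence $a\le Cr^3/M$. Since $p(t)\le a\e^{r(t-t_1)}$ for $t\ge t_1$, it follows that for such large $M$,
\[
t(M^{-1/2})-t(M^{-2})\ge\frac{\log M}{8r_M}.
\]
The intervals $[t(M_k^{-2}),t(M_k^{-1/2})]$ do not overlap and lie in $[0,T]$. So the sum of $(\log M_k)/r_{M_k}$ over those $k$ with $r_{M_k}\le(\log M_k)^2$ is finite. The other terms add up to at most $\sum_k1/\log M_k<\infty$.

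\smallskip
\textbf{Step 2.} Suppose that \eqref{eq:series} fails, so that $r_M\to\infty$. Let $r=\frac12\min(r_M,(\log M)^2)$ and $b=b^\eps$. We claim that for all $M$ larger than a constant which does not depend on $\eps$,
\begin{equation}
\label{eq:claim}
b_G(t_1)\ge M^{-8}\quad\Longrightarrow\quad b_G\big(t_1+13r^{-1}\log M\big)\ge M^{-2}.
\end{equation}
We have $\rho_M(2r)\ge1$, hence $\rho_M(r)\ge1+c/r$ by \eqref{eq:easy}. Let $\ell=2r^{-1}\log M$. For $X\in\X$, let $m_X$ be the mean measure of the points $D(u,1)$, $u\ge2$, in a structure with $N_X\wedge M$ susceptibles. Let $m_G(du)=\beta s_0\bar\nu(u)\,du$. Define
\[
\tilde L_Y=\Big(1-\frac1M\Big)\int_0^\ell\e^{-ru}m_Y(du),\qquad w_G=\tilde L_G,\qquad w_X=\frac{\tilde L_X}{1+\tilde L_X}.
\]
As $m_X$ has mass at most $M$ and $\e^{-r\ell}=M^{-2}$, for large $M$ we have
\[
w:=\sum_{Y\in\Y}w_Y\ge\rho_M(r)-\frac CM>1,\qquad\tilde L_G\ge\frac1M.
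\]

Put $h_G=\eps+\Phi_G[b_G]$ and $h_X=\Phi_X[b_X]$, so that $b_G=\sum_Yh_Y$ and $b_X=b_G-h_X$. Suppose that \eqref{eq:claim} is false. Then $b_G<M^{-2}$ up to time $t_3=t_1+13r^{-1}\log M$. Keeping only $M$ susceptibles in a larger structure increases \eqref{eq:Q}, and the sum in the exponential is then at most $1/M$. Using $-\log z\ge1-z$, and $1-\e^{-z}\ge(1-1/M)z$ for $0\le z\le1/M$, we get
\begin{equation}
\label{eq:linear}
h_Y(t)\ge\Big(1-\frac1M\Big)\int_0^\ell b_Y(t-u)\,m_Y(du),\qquad0\le t\le t_3,\ Y\in\Y.
\end{equation}
In particular $h_G(t_1+\ell)\ge M^{-8}\tilde L_G\ge M^{-9}$, and then $h_X(t_1+2\ell)\ge M^{-9}\tilde L_X$. Let $t_2=t_1+3\ell$. The inequalities
\begin{equation}
\label{eq:growth}
h_Y(t)\ge M^{-9}w_Y\,\e^{r(t-t_2)},\qquad Y\in\Y,
\end{equation}
therefore hold on $[t_2-\ell,t_2]$. Suppose that they hold up to some $t\in[t_2,t_3]$. Then \eqref{eq:linear} shows that they are strict at $t$ whenever $w_Y>0$, because $\tilde L_Gw>w_G$ and $\tilde L_X(w-w_X)>\tilde L_X(1-w_X)=w_X$. By continuity, \eqref{eq:growth} holds up to $t_3$. Summing over $Y$ gives $b_G(t_3)\ge M^{-9}M^7$, a contradiction. This proves \eqref{eq:claim}.

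Now $b^\eps_G(0)=\eps\ge M_j^{-8}$ for large $j$, and $M_{j+1}^{-2}=M_j^{-8}$. Iterating \eqref{eq:claim}, we find that for large $k$, $b^\eps_G$ has reached $M_k^{-2}$ by time
\[
\sum_{j\ge k}\frac{26\log M_j}{\min(r_{M_j},(\log M_j)^2)}.
\]
This time does not depend on $\eps$, and tends to $0$ as $k\to\infty$. Hence $b^*_G>0$ on $(0,\infty)$.

\smallskip
\textbf{Step 3.} Delays of $b^*$ are fixed points. Conversely, any nonzero fixed point is a delay of a fixed point $b$ with $b_G>0$ on $(0,\infty)$. For such a $b$, we have $\Phi_G[b^{[\delta]}_G](t)<(1+\delta)\Phi_G[b_G](t+\delta)$ for all $t\ge0$. For $t=0$ the left-hand side vanishes, and for $t>0$ this follows from the strict concavity of $1-\e^{-z}$. Thus $\Gamma[b^{[\delta]}]<b^{[\delta]}$. By \eqref{eq:contact} with $\delta\to0$, $b$ is the largest fixed point. The same applies to $b^*$, so $b=b^*$.
\end{proof}

\subsubsection{Conclusion}

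\begin{proof}[Proof of Theorem \ref{thm:lln}]
The statements on the set of solutions follow from Propositions \ref{prop:link}, \ref{prop:tubes}(i) and \ref{prop:criterion}. For the convergence, notice that by Lemma \ref{lem:Gamma}(iii), a tube for $\eps+\Gamma$ on $[0,T]$ is also a tube for $\eps+\Gamma^K$, with half the margin, when $K$ is large. By Proposition \ref{prop:comparison} and \eqref{eq:err}, it contains $b^K$ with probability tending to one.

(i) The tubes of Proposition \ref{prop:tubes}(i) shrink to $b$ as $\delta\to0$. So $b^K\to b$ locally uniformly in probability, and Lemma \ref{lem:measures} gives \eqref{eq:cv}.

Suppose now that $A^K(\infty)\to A(\infty)$. If $A(\infty)+\E[\sigma]<\infty$, then $b$ is bounded and uniformly continuous, and the same argument applies with $J=\R_+$. Otherwise $\Phi_G[b_G](t)\to\infty$ as $t\to\infty$, so all components of $\e^{-b}$ tend to $0$. Since $\e^{-b^K}$ is nonincreasing, its locally uniform convergence to $\e^{-b}$ is then uniform. In both cases Lemma \ref{lem:measures} applies on $\R_+$.

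(ii) For each $\gamma>0$, the pair $(0,b^\gamma)$ is a tube for $\Gamma$ of margin $\gamma$, with $t_0=\infty$. These tubes shrink to $b^*=0$, and we conclude as before.

(iii) Replacing each $\tau_j$ by $\tau_j\wedge0$ in $\mu^K$ does not change the limit $\mu$, and gives epidemics without infections. They converge to $\eta^{(\infty)}=\eta[0]$. On the other hand, with an $\eps$-seeding for fixed $\eps>0$, Proposition \ref{prop:tubes}(ii) gives $b^K\to b^\eps$ locally uniformly in probability. A diagonal argument provides $\eps_K\to0$ for which $b^K\to b^*$. By Lemma \ref{lem:measures}, these epidemics converge to $\eta^{(0)}=\eta[b^*]$. In particular their initial conditions converge to $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
We have $\phi^X_m(r)\le m\wedge(\lambda_Xm^2/r)$, since $D(u,1)\ge\min_{u'}e_{u'1}$. If $\ang{\mu^X}{\bfn^2}<\infty$ for all $X$, then $\E[N_X]<\infty$. By dominated convergence $\sup_M\rho_M(r)\to0$ as $r\to\infty$, so $r_M$ is bounded.

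For a lower bound, let $r\ge1$ and fix $a\in(0,1]$ with $\bar\nu(a)>0$. Given $\sigma_2>a$, the events $\{\sigma_u>a,\ e_{2u}\le a/r,\ e_{u1}\le a/r\}$, $u\ge3$, are independent, have probability at least $c/r^2$, and imply $D(2,1)\le2/r$. Hence $\phi^X_m(r)\ge cm$ for $m\ge3r^2$, and
\begin{equation}
\label{eq:Llow}
L^M_X(r)\ge c\sum_{3r^2\le m\le M}m^2\pi^X_m.
\end{equation}

In case (i), $L_G(r)+L^M_H(r)/(1+L^M_H(r))\asymp1/r$. So $\rho_M(r)\le1$ if $1+L^M_W(r)\le cr$, and $\rho_M(r)>1$ if $L^M_W(r)\ge Cr$. If $\alpha\le0$, then $L^M_W(r)\le\E[N_W\wedge M]\le C\log M$, and so $r_M\le C\log M$. If $\alpha>0$, \eqref{eq:Llow} gives $r_M\ge(\log M)^{1+\alpha/2}$ for large $M$.

In case (ii), second moments are finite when $\alpha<-1$. If $\alpha\ge-1$, \eqref{eq:Llow} gives $\liminf_ML^M_X(M^\theta)\ge c\log(1/(2\theta))$, which exceeds $1$ for small $\theta>0$. Then $\rho_M(M^\theta)>1$, and $r_M\ge M^\theta$ for large $M$.
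\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

In case (b), the bound \eqref{eq:err} is too crude, since it allows a structure of size $n$ to fluctuate by an amount of order $n$. When a positive fraction of its members is infected at time $0$, the true order is $\sqrt n$. The next lemma is proved in Appendix \ref{apx}.

\begin{lemma}
\label{lem:large}
Consider independent, fully susceptible structures of layer $X$ and of arbitrary sizes $n_k$, under a pressure $b$ with $\eps/2\le b\le B$ on $\R_+$, where $\eps>0$. Let $s_k(t)$ be their numbers of susceptibles. For a constant $C$ which only depends on $\eps$, $B$, $\lambda_X$ and $\nu$,
\[
\E\Big[\sup_{t\ge0}\Big|\sum_k\big(s_k(t)-\E[s_k(t)]\big)\Big|^2\Big]\le C\sum_kn_k.
\]
\end{lemma}

In the rest of this section, $b$ is the solution of $b=\eps+\Gamma^K[b]$ obtained by iteration, with $\eps=0$ in case (a). By Proposition \ref{prop:link} and Theorem \ref{thm:lln}(i), it corresponds to $\eta^K$. For $\delta\in(0,1]$, let $b^\pm$ be the tube of Proposition \ref{prop:tubes} for $\mu^K$. For large $K$ its margin is at least $c\delta$. By Lemma \ref{lem:Gamma}(ii), $b^+\le B$ on $J$, where $B$ depends on neither $K$ nor $\delta$. Moreover
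\begin{equation}
\label{eq:width}
b^+-b^-\le C\delta\quad\text{on }J.
\end{equation}
This is clear in case (b). In case (a), it holds because $b$ is Lipschitz uniformly in $K$: the integrand of \eqref{eq:id2} is at most $\ang{\mu^{X|K}}{\bfn^2}\e^{b_G}/s^K_0$.

\subsubsection{The upper bound}

We first show that, for all $\delta\in(0,1]$,
\begin{equation}
\label{eq:tubeprob}
\P\big(b^-\le b^K\le b^+\text{ on }J\big)\ge1-\frac C{K\delta^2}.
\end{equation}
In case (a) we have $v_K\le C/K$, so this follows from Proposition \ref{prop:comparison}, \eqref{eq:err} and Chebyshev's inequality.

In case (b), Lemma \ref{lem:maximal} still bounds $\Err_0$ and $\Err^\pm_G$ by $C/\sqrt K$ in $L^2$. Split the centred sum defining $\Err^\pm_X$ according to the size of the structures. Those of size at most $L$ contribute at most $C\sqrt{L/K}$ in $L^2$, by Lemma \ref{lem:maximal}. For the larger ones, replace $y$ by $b^\pm_X(t)$. This changes their count by at most the number of their members with $b^-_X(t)<\xi_v\le b^+_X(t)$. That number has mean at most $2B\delta\kappa_LK$, and its largest deviation from the mean over $t\in J$ is at most $C\sqrt K$ in $L^2$, again by Lemma \ref{lem:maximal}.

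After the replacement, we are counting the susceptibles in independent structures under the pressure $b^\pm_X$. Lemma \ref{lem:large} applies, the pressure being frozen after $T$ if $J=[0,T]$. Altogether,
\[
\Err\le4B\kappa_L\delta+\Err',\qquad\E[\Err'^2]\le CL/K.
\]
By \eqref{eq:tight}, we can fix $L$, independently of $K$ and $\delta$, so that $4B\kappa_L\delta$ is less than half the value of $\Err$ allowed by Proposition \ref{prop:comparison}. This proves \eqref{eq:tubeprob}.

We now turn to $g$. Up to a deterministic term, $\ang{\zeta^{X|K}_t}{g}$ is a signed sum of at most four quantities of the form
\[
F_t[b^K]=\frac1K\#\{k:U_k[b^K]\le t\}.
\]
For $\bfs$ and $\bfi$, the times $U_k$ are the $\theta_v$ or the $\theta_v+\sigma_v$ of Lemma \ref{lem:sellke}(ii). For the indicator of a value $(n,s,i)$, the index $k$ runs over structures of size $n$, and $U_k$ is the first time at which structure $k$ has at least $j$ non-susceptible and $j'$ recovered members, for given $j,j'$. The quantity $\ang{\eta^{X|K}_t}{g}$ is the same signed sum with $F_t[b^K]$ replaced by $\E[F_t[b]]$.

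For a deterministic pressure the $U_k$ are independent, so Lemma \ref{lem:maximal} gives
\[
\Big\|\sup_{t\in J}\big|F_t[b^\pm]-\E[F_t[b^\pm]]\big|\Big\|_2\le\frac C{\sqrt K}.
\]
Each $U_k$ is a nondecreasing function of a bounded number of the times $\theta_v$. Changing these times one at a time and using \eqref{eq:width}, we get $\E[F_t[b^+]]-\E[F_t[b^-]]\le C\delta$ on $J$. On the event of \eqref{eq:tubeprob} we also have $F_t[b^-]\le F_t[b^K]\le F_t[b^+]$. Therefore
\[
\P\Big(\sup_{t\in J}\big|\ang{\zeta^{X|K}_t-\eta^{X|K}_t}{g}\big|>C\delta\Big)\le\frac C{K\delta^2},\qquad\delta\in(0,1].
\]
The supremum is at most $1$. Integrating over $\delta$ proves the upper bound.

\subsubsection{The lower bound}

We use a change of measure, as in the Hammersley--Chapman--Robbins inequality. Fix $t>0$ and $z>0$, and let $K\ge z^2$. Use primes for the model in which $\beta$ is replaced by $\beta'=\beta(1+z/\sqrt K)$. The constants in the upper bound on $[0,t]$ are uniform in $\beta'\in[\beta,2\beta]$.

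By monotonicity $b'\ge b$, and so
\[
b'_G(t)-b_G(t)\ge\frac z{\sqrt K}\,\Phi^K_G[b_G](t)\ge\frac{\beta z}{\sqrt K}\Big(A^K(t)+s^K_0(1-\e^{-\eps})\int_0^t\bar\nu(u)\,du\Big)\ge\frac{cz}{\sqrt K}.
\]
Hence $\ang{\eta'^K_t}{\bfs}\le\ang{\eta^K_t}{\bfs}-cz/\sqrt K$, with $c$ independent of $z$. By the upper bound and Markov's inequality, we can fix $z$ so that the event
\[
\Omega_K=\big\{S(t)/K\le\ang{\eta^K_t}{\bfs}-K^{-1/2}\big\}
\]
satisfies $\P'(\Omega_K)\ge1/2$ for large $K$.

Let $q$ and $q'$ denote the rates \eqref{eq:rate} in the two models. The total rate of global infections is at most $\beta K$, so the sum of $(q'-q)^2/q$ over all choices of structures is at most $\beta z^2$. Let $Z$ be the likelihood ratio $d\P'/d\P$ on $[0,t]$. Then $Z^2\exp(-\int_0^t\sum(q'-q)^2/q)$ is the likelihood ratio for the rates $q'^2/q$, and thus $\E[Z^2]\le\e^{\beta z^2t}$. By the Cauchy--Schwarz inequality, $\P(\Omega_K)\ge\e^{-\beta z^2t}/4$. This completes the proof of Theorem \ref{thm:rate}.\qed

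\section*{Discussion}

The measure-valued equation of \cite{Kub} remains the correct description of the epidemic for any finite number of layers and any size distributions of finite mean, provided that infected individuals are visible at the macroscopic scale. Heavy tails matter only when the epidemic starts from a vanishing fraction of cases. Large structures may then produce a macroscopic outbreak instantly, and this happens exactly when \eqref{eq:series} fails.

Several questions remain open. We have not determined the order of the error when sizes have infinite variance and the initial condition is arbitrary. Large structures may then start without any case, and Lemma \ref{lem:large} does not apply to them. Theorem \ref{thm:rate} identifies the scale of the fluctuations but not their law. A central limit theorem would require the covariance between layers, which our comparison argument avoids. Finally, in case (iii) of Theorem \ref{thm:lln}, we expect an epidemic started from one individual to follow $\eta^{(u)}$ with a random delay $u$, but we have not proved this.

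\appendix
\section{Proof of Lemma \ref{lem:large}}
\label{apx}

Consider one structure of size $n$, with $s(t)$ susceptible and $i(t)$ infectious members, and write $\lambda=\lambda_X$. Then
\[
s(t)=s(0)-m(t)-V(t),\qquad V(t)=\int_{(0,t]}s\,db+\lambda\int_0^ts(u)i(u)\,du,
\]
where $m$ is a compensated counting process with at most $n$ jumps. In particular $\E[\sup_tm(t)^2]\le4n$. We will find a deterministic function $\bar V$, with $\bar V(0)=0$, such that the total variation $W$ of $V-\bar V$ on $\R_+$ satisfies
\begin{equation}
\label{eq:W}
\E[W^2]\le Cn.
\end{equation}
This proves the lemma. Indeed, the $s_k(0)$ are independent binomial variables, the sum of the martingales is controlled by Doob's inequality, and Lemma \ref{lem:maximal} applies to the positive and negative variations of the processes $V_k-\bar V_k$.

\smallskip
\textbf{Step 1: the total pressure.} We realize the structure by Sellke's construction. Take $n$ independent pairs $(\xi_v,\sigma_v)$, and infect $v$ when $\Pi(t)=b(t)+\lambda\int_0^ti$ reaches $\xi_v$. Then
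\[
\Pi(t)=b(t)+\lambda\int_0^t\#\{v:\xi_v\le\Pi(u),\ \sigma_v>t-u\}\,du.
\]
Let $\bar\Pi\ge b$ be the solution of the Volterra equation
\[
\bar\Pi(t)=b(t)+\lambda n\int_0^t\big(1-\e^{-\bar\Pi(u)}\big)\bar\nu(t-u)\,du,
\]
and let
\[
R=\sup_{y,z\ge0}\big|\#\{v:\xi_v\le y,\ \sigma_v>z\}-n(1-\e^{-y})\bar\nu(z)\big|.
\]
By Lemma \ref{lem:maximal}, $\E[R^2]\le Cn$. So the event $\mathcal G=\{R\le c_0n\}$ satisfies $\P(\mathcal G^c)\le C/n$, for any fixed $c_0>0$.

Fix $t_1>0$ with $\bar\nu(t_1)\ge1/2$, and put $\kappa=\lambda(1-\e^{-\eps/2})/8$. If $c_0$ is small, then on $\mathcal G$ both $\Pi(t)$ and $\bar\Pi(t)$ are at least $2\kappa nt$ for $t\le t_1$. Hence, on $\mathcal G$ and for $t\le t_1$,
\[
|\Pi-\bar\Pi|(t)\le\lambda Rt+\lambda n\int_0^t\e^{-2\kappa nu}\,|\Pi-\bar\Pi|(u)\,du.
\]
The kernel has integral at most $\lambda/(2\kappa)$, whatever the value of $n$. Gronwall's lemma gives $|\Pi-\bar\Pi|(t)\le C_1Rt$, with $C_1=\lambda\e^{\lambda/(2\kappa)}$. Decrease $c_0$ so that $C_1c_0\le\kappa$. Then on $\mathcal G$, for $|z|\le C_1R$ and $u\le t_1$,
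\begin{equation}
\label{eq:shift}
n\big|\e^{-\bar\Pi(u)-zu}-\e^{-\bar\Pi(u)}\big|\le C_1R\,nu\,\e^{-\kappa nu}\le CR\,\e^{-\kappa nu/2}.
\end{equation}

\smallskip
\textbf{Step 2: susceptible and infectious members.} Fix $t\le t_1$, and let
\[
\bar s(t)=n\e^{-\bar\Pi(t)},\qquad\bar\imath(t)=n-\bar s(t)-n\,\P\big(\sigma_1\le t,\ \xi_1\le\bar\Pi(t-\sigma_1)\big).
\]
Since $s(t)=\#\{v:\xi_v>\Pi(t)\}$, \eqref{eq:shift} shows that on $\mathcal G$,
\[
|s(t)-\bar s(t)|\le\sup_{y\ge2\kappa nt}\big|\#\{v:\xi_v>y\}-n\e^{-y}\big|+CR\,\e^{-\kappa nt/2}.
\]
Lemma \ref{lem:maximal}, with masses $\ind{\xi_v>2\kappa nt}$, bounds the supremum by $C\sqrt n\,\e^{-\kappa nt}$ in $L^2$.

The number of recovered members is $\#\{v:\sigma_v\le t,\ \xi_v\le\Pi(t-\sigma_v)\}$. On $\mathcal G$, it lies between the values at $z=\pm C_1R$ of
\[
z\longmapsto\#\{v:\sigma_v\le t,\ \xi_v\le\bar\Pi(t-\sigma_v)+z(t-\sigma_v)\}.
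\]
This is a sum of independent nondecreasing indicator processes. By Lemma \ref{lem:maximal}, its largest deviation from its mean over $z\in\R$ is at most $C\sqrt n$ in $L^2$. By \eqref{eq:shift}, its mean varies by at most $CR$ on $[-C_1R,C_1R]$. We have thus shown that
\begin{equation}
\label{eq:si}
\big\|(s-\bar s)(t)\mathbf 1_{\mathcal G}\big\|_2\le C\sqrt n\,\e^{-\kappa nt/2},\qquad\big\|(i-\bar\imath)(t)\mathbf 1_{\mathcal G}\big\|_2\le C\sqrt n.
\end{equation}

\smallskip
\textbf{Step 3: proof of \eqref{eq:W}.} Let $\bar V(t)=\int_{(0,t\wedge t_1]}\bar s\,db+\lambda\int_0^{t\wedge t_1}\bar s\,\bar\imath\,du$. We have $|si-\bar s\bar\imath|\le n|s-\bar s|+\bar s\,|i-\bar\imath|$, and $\bar s(t)\le n\e^{-2\kappa nt}$ on $[0,t_1]$. By \eqref{eq:si} and Minkowski's inequality, the variation of $V-\bar V$ on $[0,t_1]$, restricted to $\mathcal G$, has $L^2$ norm at most
\[
CB\sqrt n+C\int_0^{t_1}n^{3/2}\e^{-\kappa nt/2}\,dt\le C\sqrt n.
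\]
The variation after $t_1$ equals $V(\infty)-V(t_1)\le s(t_1)+2\sup_t|m(t)|$. Restricted to $\mathcal G$, its $L^2$ norm is also at most $C\sqrt n$, by \eqref{eq:si}. Finally, $W\le V(\infty)+\bar V(\infty)\le Cn+\sup_t|m(t)|$ always holds. Since $\P(\mathcal G^c)\le C/n$, this gives $\E[W^2\mathbf 1_{\mathcal G^c}]\le Cn$, and \eqref{eq:W} follows.\qed

\end{document}
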